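\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^{N-1}}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{\bfseries The strong-shear limit of bistable fronts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ding, Zhang and Zhang on the speeds and profiles of bistable traveling fronts in periodic shear flows of large amplitude. It rests on two observations at finite amplitude. First, averaging a rescaled front against an exponential kernel produces an approximate front for every other amplitude. The normalized speeds therefore form a Cauchy family, and the speed differs from a linear function of the amplitude by a bounded quantity. Second, a direct maximum principle argument shows that a front cannot stay near an unstable transverse equilibrium over a long interval. The rescaled fronts therefore have uniformly bounded width, and their convergence follows from elementary energy estimates. Hypoelliptic theory is needed only for the statements made under H\"ormander's condition.
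\end{abstract}

\section{Introduction and main results}

A shear flow stretches a reaction front and changes its speed, and one would like to know what remains of the front when the flow is very strong. For bistable reactions this question was recently answered by Ding, Zhang and Zhang \cite{DZZ}. The purpose of this paper is to give a simpler proof of their main theorem.

The model is
\begin{equation*}
v_t+A\alpha(y)v_x=\Delta v+f(v),\qquad t\in\R,\quad (x,y)\in\Sigma:=\R\times\T,
\end{equation*}
where $N\geq2$, $\T=\R^{N-1}/\mathbb Z^{N-1}$, and $A\geq0$ is the amplitude of the flow. For some $\delta\in(0,1)$, the shear $\alpha$ belongs to $C^{1,\delta}(\T)$ and the reaction $f$ belongs to $C^{1,\delta}([0,1])$. We write $\bar\alpha$ for the mean of $\alpha$, and we assume that, for some $\theta\in(0,1)$,
\begin{equation}\label{eq:bistable}
\begin{cases}
f(0)=f(\theta)=f(1)=0,\quad f<0\ \text{in }(0,\theta),\quad f>0\ \text{in }(\theta,1),\\[3pt]
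f'(0)<0,\quad f'(\theta)>0,\quad f'(1)<0,\quad \int_0^1f(s)\,ds>0.
\end{cases}
\end{equation}

As in \cite{DZZ}, the starting point is the periodic version of the existence and uniqueness theory of Berestycki and Nirenberg \cite{BN92}. For every $A\geq0$ there is exactly one speed $c_A$ for which the problem
\begin{equation*}
\Delta u_A+(c_A-A\alpha(y))u_{A,x}+f(u_A)=0,\quad 0<u_A<1,\quad
u_A(-\infty,\cdot)=1,\quad u_A(+\infty,\cdot)=0
\end{equation*}
has a solution in $\Sigma$. The solution is unique up to shifts in $x$, and $u_{A,x}<0$. Here and below, limits as $x\to\pm\infty$ are uniform in $y$. For $A>0$ we put
\begin{equation*}
\gamma_A:=\frac{c_A}{A},\qquad V_A(x,y):=u_A\bigl(A(x+\tau_A),y\bigr),\qquad
\cN(V):=\int_0^1\!\int_{\T}V\,dy\,dx,
\end{equation*}
where $\tau_A$ is the only shift for which $\cN(V_A)=1/2$. With the notation
\begin{equation*}
\cL_{\eps,\gamma}:=\eps\,\partial_{xx}+\Delta_y+(\gamma-\alpha(y))\partial_x,\qquad
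\cL_A:=\cL_{A^{-2},\gamma_A},
\end{equation*}
the rescaled fronts satisfy
\begin{equation}\label{eq:VA}
\cL_AV_A+f(V_A)=0,\quad V_{A,x}<0\quad\text{in }\Sigma,\qquad
V_A(-\infty,\cdot)=1,\quad V_A(+\infty,\cdot)=0.
\end{equation}

The limit $A\to+\infty$ in \eqref{eq:VA} was analyzed for combustion reactions by Hamel and Zlato\v{s} \cite{HZ}. In that case $f\geq0$, and integrating the equation gives a uniform global energy bound. For a bistable reaction this bound is not immediate, and the front might develop a longer and longer plateau near a solution of $\Delta_yw+f(w)=0$ other than $0$ and $1$. Ding, Zhang and Zhang showed that this does not happen, and that the limits are fronts in the following sense.

\begin{definition}
A function $U\in L^\infty(\Sigma)$ with $0\leq U\leq1$ is called a full degenerate front with speed $\gamma\in\R$ if
\begin{equation*}
\cL_{0,\gamma}U+f(U)=0\quad\text{in }\D'(\Sigma),\qquad U(-\infty,\cdot)=1,\quad U(+\infty,\cdot)=0.
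\end{equation*}
\end{definition}

Their result \cite[Theorem~1.2]{DZZ} reads as follows. We write $\|\cdot\|_p$ for the norm of $L^p(\Sigma)$, and omit the measure in integrals over $\Sigma$ and $\T$.

\begin{theorem}\label{thm:main}
Let $\alpha\in C^{1,\delta}(\T)$ and let $f$ satisfy \eqref{eq:bistable}.

\smallskip\noindent
\textup{(i)} The limit $\gamma^*=\lim_{A\to+\infty}c_A/A$ exists, and $\min\alpha\leq\gamma^*\leq\max\alpha$. Each of these two inequalities is strict if the corresponding extremum of $\alpha$ is attained only on a set of measure zero. Moreover,
\begin{equation}\label{eq:long}
A^{-2}\|V_{A,x}\|_2^2\to0\qquad\text{as }A\to+\infty.
\end{equation}
From any sequence $A_n\to+\infty$ one can extract a subsequence such that $V_{A_n}\to U$ a.e.\ in $\Sigma$ and
\begin{equation}\label{eq:conv}
\|V_{A_n}-U\|_p+\|\nabla_yV_{A_n}-\nabla_yU\|_2\to0\qquad\text{for all }1\leq p<+\infty,
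\end{equation}
where $U$ is a full degenerate front with speed $\gamma^*$. This front satisfies $U_x\leq0$ in $\D'(\Sigma)$, $\cN(U)=1/2$, $\nabla_yU\in L^2(\Sigma)$, $f(U)\in L^1(\Sigma)$, and
\begin{equation}\label{eq:identities}
\gamma^*-\bar\alpha=\int_\Sigma f(U),\qquad
\int_\Sigma|\nabla_yU|^2=\int_\Sigma f(U)\bigl(U-\tfrac12\bigr).
\end{equation}

\smallskip\noindent
\textup{(ii)} Assume also that there is an integer $r\geq1$ such that
\begin{equation}\label{eq:H}
\alpha\in C^\infty(\T),\qquad \sum_{1\leq|\zeta|\leq r}|D^\zeta\alpha|>0\quad\text{on }\T.
\end{equation}
Then $\min\alpha<\gamma^*<\max\alpha$, and every full degenerate front has speed $\gamma^*$ and is a translate in $x$ of a single front $U$ with $\cN(U)=1/2$. This front belongs to $C^{1,\beta}_{\rm loc}(\Sigma)$ for some $\beta\in(0,\delta)$, and satisfies $0<U<1$, $U_x<0$ and $\nabla_yU\in L^2(\Sigma)\cap L^\infty(\Sigma)$. Finally, as $A\to+\infty$,
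\begin{equation}\label{eq:conv2}
\|V_A-U\|_p+\|\nabla_yV_A-\nabla_yU\|_2\to0\qquad\text{for all }1\leq p\leq+\infty.
\end{equation}
In particular, $V_A\to U$ uniformly in $\Sigma$.
\end{theorem}

\begin{remark}
Our proof also gives two rates that are not in \cite{DZZ}. With $K:=\max_{[0,1]}|f'|$,
\begin{equation*}
|c_A-\gamma^*A|\leq\sqrt{8K}\quad\text{for all }A>0,\qquad
A^{-2}\|V_{A,x}\|_2^2\leq\frac{\sqrt K}{A}\quad\text{for all large }A.
\end{equation*}
Constant shears show that neither power of $A$ can be improved.
\end{remark}

Let us explain how the proof differs from that of \cite{DZZ}, the only earlier one known to us. There, as in \cite{HZ}, the speeds are shown to converge by proving uniqueness of degenerate fronts under \eqref{eq:H} and then approximating a general shear. We compare two finite amplitudes directly. Because $V_A$ is monotone, its convolution $Z$ with $\frac k2e^{-k|x|}$ solves the equation for any other amplitude up to an error controlled pointwise by $|Z_x|$. Such an error amounts to a change of speed, and optimizing in $k$ gives a Cauchy estimate for $\gamma_A$.

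The main work in \cite{DZZ} is to exclude plateaus. It consists of classifying all translated weak limits and then ruling out two-front terraces by means of Harnack estimates and a logarithmic identity for regularized weak solutions. We apply the maximum principle to the smooth functions $V_A$ instead, with one explicit barrier (Lemma~\ref{lem:plateau}). The convergence of the gradients also comes from a Cauchy estimate at finite amplitude, and the strict speed bounds come from a Laplace transform in $x$.

Several ingredients are borrowed. The sliding method is due to Berestycki and Nirenberg \cite{BN91,BN92}. Lemma~\ref{lem:speed} is a form of the min-max principle of \cite{Hamel,HPS} and is close to \cite[Lemma~6.1]{DZZ}. Regularizing and then optimizing is the usual way to a vanishing viscosity rate \cite{Kuz}, and the exponential kernel appears, for a different purpose, in \cite[Lemma~4.4]{DZZ}. The instability of nonconstant equilibria goes back to \cite{CH,Matano}. That it prevents a front from splitting is the counter-propagation principle (see \cite{FZ}), which \cite{DZZ} implements through the sign of a weighted mean of the drift; we use the same kind of mean. Lemma~\ref{lem:uniform} and the exponential barrier for the tails adapt parts of \cite[Lemma~5.1]{DZZ}, and Section~\ref{sec3} follows the scheme of \cite{HZ,DZZ}.

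No result of \cite{DZZ} is used in the proofs. Apart from the fronts $u_A$, part (i) needs only standard elliptic theory. Part (ii) also uses the two linear theorems stated in Section~\ref{sec3}, on which \cite{DZZ} relies as well.

\medskip\noindent\textbf{Outline of the paper.}
The convergence of the speeds is proved in Section~\ref{sec2}. Section~\ref{sec3} deals with degenerate fronts under \eqref{eq:H}, and is needed only for part (ii). In Section~\ref{sec4} we exclude plateaus and obtain uniform exponential tails. Section~\ref{sec5} contains the energy estimates and the proof of Theorem~\ref{thm:main}.

\section{Comparison of fronts and convergence of the speeds}\label{sec2}

After fixing some conventions, we prove a sliding lemma and use it to compare the speeds at two different amplitudes.

\subsection{Conventions}

Recall that $K=\max_{[0,1]}|f'|$. We fix $\eta\in(0,1/2)$ and $\kappa>0$ such that
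\begin{equation}\label{eq:stable}
f'\leq-\kappa\quad\text{on }[0,\eta]\cup[1-\eta,1].
\end{equation}
The symbol $*$ denotes convolution in $x$, which commutes with $\cL_{\eps,\gamma}$. By Schauder estimates, each $V_A$ is of class $C^3$ with bounded derivatives. The function $P_A:=-V_{A,x}$ is positive and
\begin{equation}\label{eq:mass}
\int_\R P_A(x,y)\,dx=1\qquad\text{for every }y\in\T.
\end{equation}
We shall use the standard estimate
\begin{equation}\label{eq:torus}
\|\nabla g\|_{L^\infty(\T)}\leq C\|\Delta g\|_{L^\infty(\T)}.
\end{equation}
The sign of $\int_0^1f$ plays no role in the proofs. We are therefore free to apply the reflection
\begin{equation}\label{eq:reflection}
\bigl(V_A(x,y),\,\gamma_A,\,\alpha,\,f(s)\bigr)\longmapsto
\bigl(1-V_A(1-x,y),\,-\gamma_A,\,-\alpha,\,-f(1-s)\bigr),
\end{equation}
which preserves \eqref{eq:VA}, the normalization, and all the other hypotheses.

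\subsection{Sliding}

Fix $\eps\geq0$. By a \emph{profile} we mean a continuous function $V:\Sigma\to[0,1]$ with $V(-\infty,\cdot)=1$ and $V(+\infty,\cdot)=0$, which is $C^2$ in $y$ and $C^1$ in $x$, and also $C^2$ in $x$ if $\eps>0$. We write $V^h(x,y):=V(x-h,y)$.

\begin{lemma}\label{lem:sliding}
Let $\gamma\in\R$, and let $V,W$ be profiles such that
\begin{equation}\label{eq:subsuper}
\cL_{\eps,\gamma}V+f(V)\geq0\geq\cL_{\eps,\gamma}W+f(W)\quad\text{in }\Sigma.
\end{equation}
Then there is $h\in\R$ such that $V\leq W^h$ in $\Sigma$, with equality at some point. Moreover, neither inequality in \eqref{eq:subsuper} can be strict throughout $\Sigma$.
\end{lemma}

\begin{proof}
Choose $M>0$ such that $V,W\leq\eta$ for $x\geq M$ and $V,W\geq1-\eta$ for $x\leq-M$. The set $S:=\{h\in\R:\sup_\Sigma(V-W^h)>0\}$ is open and contains all sufficiently negative $h$. For $h\in S$, the supremum is attained at a point $(x_h,y_h)$, where
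\begin{equation*}
V>W^h\qquad\text{and}\qquad f(W^h)-f(V)\leq\cL_{\eps,\gamma}(V-W^h)\leq0.
\end{equation*}
By \eqref{eq:stable}, this forces $V>\eta$ and $W^h<1-\eta$ at that point, so that
\begin{equation*}
h-M<x_h<M.
\end{equation*}
Hence $h_*:=\sup S$ is finite, and $V\leq W^{h_*}$ because $h_*\notin S$. As $h\to h_*$ in $S$, the points $(x_h,y_h)$ stay in a compact set, and they accumulate at a point where $V=W^{h_*}$. There $\cL_{\eps,\gamma}(V-W^{h_*})\leq0$ and $f(V)=f(W^{h_*})$, which is impossible if one of the inequalities in \eqref{eq:subsuper} is strict everywhere.
\end{proof}

\begin{lemma}\label{lem:speed}
Let $V,Z$ be profiles with $Z_x<0$, and let $\gamma,\gamma'\in\R$ and $m\geq0$. If
\begin{equation*}
\cL_{\eps,\gamma}V+f(V)=0\quad\text{and}\quad|\cL_{\eps,\gamma'}Z+f(Z)|\leq m|Z_x|\quad\text{in }\Sigma,
\end{equation*}
then $|\gamma-\gamma'|\leq m$.
\end{lemma}

\begin{proof}
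Otherwise $\cL_{\eps,\gamma}Z+f(Z)=\cL_{\eps,\gamma'}Z+f(Z)+(\gamma-\gamma')Z_x$ is everywhere negative or everywhere positive. This contradicts Lemma~\ref{lem:sliding} for the pair $(V,Z)$ or $(Z,V)$.
\end{proof}

\subsection{Fronts at two amplitudes}

\begin{proposition}\label{prop:speed}
For all $A,A'>0$,
\begin{equation}\label{eq:cauchy}
|\gamma_A-\gamma_{A'}|\leq\sqrt{8K\,|A^{-2}-A'^{-2}|}.
\end{equation}
Consequently, $\gamma_A$ has a limit $\gamma^*\in\R$ as $A\to+\infty$, and $|c_A-\gamma^*A|\leq\sqrt{8K}$ for all $A>0$.
\end{proposition}

\begin{proof}
For $k>0$, let $\rho(s):=\frac k2e^{-k|s|}$ and $Z:=\rho*V_A$. Then $Z$ is a $C^2$ profile, $-Z_x=\rho*P_A>0$, and $\cL_AZ+\rho*f(V_A)=0$. The kernel satisfies $|\rho'|=k\rho$ a.e.\ and $\rho''=k^2(\rho-\delta_0)$, where $\delta_0$ is the Dirac mass. Hence, for every bounded $C^1$ function $g$ with bounded $g_x$,
\begin{equation*}
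|\rho*g-g|=k^{-2}|\rho'*g_x|\leq k^{-1}\rho*|g_x|.
\end{equation*}
We apply this to $g=V_A$ and $g=f(V_A)$. Since also $Z_{xx}=-\rho'*P_A$, we obtain
\begin{equation*}
|Z-V_A|\leq\frac1k|Z_x|,\qquad |\rho*f(V_A)-f(V_A)|\leq\frac Kk|Z_x|,\qquad |Z_{xx}|\leq k|Z_x|.
\end{equation*}
Therefore,
\begin{align*}
\bigl|\cL_{A'^{-2},\gamma_A}Z+f(Z)\bigr|
&=\bigl|(A'^{-2}-A^{-2})Z_{xx}+f(Z)-\rho*f(V_A)\bigr|\\
&\leq\Bigl(k|A^{-2}-A'^{-2}|+\frac{2K}{k}\Bigr)|Z_x|.
\end{align*}
Lemma~\ref{lem:speed}, with $\eps=A'^{-2}$ and $V=V_{A'}$, gives $|\gamma_A-\gamma_{A'}|\leq k|A^{-2}-A'^{-2}|+2K/k$. Minimizing over $k$ proves \eqref{eq:cauchy}. Thus $\gamma_A$ converges, and the last estimate follows by letting $A'\to+\infty$.
\end{proof}

From now on we write $b(y):=\gamma^*-\alpha(y)$.

\section{Regularity and uniqueness of degenerate fronts}\label{sec3}

In this section we assume \eqref{eq:H}. For every $\gamma\in\R$, the fields $\partial_{y_j}$ and $(\gamma-\alpha)\partial_x$ then satisfy H\"ormander's bracket condition, and the following two linear results apply.

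\medskip\noindent
\textbf{Regularity} (Rothschild and Stein \cite[Theorem~18(b),(c)]{RS}).
{\it There is $s_0\in(0,1)$ with the following property. Let $u\in L^\infty(\Sigma)$ and $\cL_{0,\gamma}u=g$ in $\D'(\Sigma)$. If $g$ is bounded, then $u\in C^{s_0}_{\rm loc}$. If $g\in C^s_{\rm loc}$ with $0<s<1$ and $s+s_0\neq1$, then $u\in C^{s+s_0}_{\rm loc}$.}

\smallskip\noindent
Here $C^s$ is the usual H\"older space, with $C^{1+\beta}=C^{1,\beta}$. After decreasing $s_0$, we may take it irrational.

\medskip\noindent
\textbf{Harnack inequality} (Hamel and Zlato\v{s} \cite[Theorem~1.1]{HZHarnack}).
{\it Let $\min\alpha<\gamma<\max\alpha$ and $a\in L^\infty(\Sigma)$. There is $C>0$ such that every continuous $z\geq0$ with $\cL_{0,\gamma}z+az=0$ in $\D'(\Sigma)$ satisfies}
\begin{equation}\label{eq:harnack}
\max_{[x,x+1]\times\T}z\leq C\min_{[x,x+1]\times\T}z\qquad\text{for all }x\in\R.
\end{equation}
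This is the cited theorem for the periodic extension of $z$ to $(x-1,x+2)\times(-2,3)^{N-1}$. In particular, either $z\equiv0$ or $z>0$ in $\Sigma$.

\begin{proposition}\label{prop:unique}
Assume \eqref{eq:H}. Let $U$ be a full degenerate front with speed $\gamma\in(\min\alpha,\max\alpha)$ such that $U_x\leq0$ in $\D'(\Sigma)$. Then $U\in C^{1,\beta}_{\rm loc}(\Sigma)$ for some $\beta\in(0,\delta)$, $0<U<1$, $U_x<0$, and $\nabla_yU\in L^\infty(\Sigma)$. Every full degenerate front has speed $\gamma$ and is a translate of $U$.
\end{proposition}

\begin{proof}
Let $\widetilde U$ be any full degenerate front, with speed $\widetilde\gamma$. Since $f$ is Lipschitz, finitely many applications of the regularity theorem give $\widetilde U\in C^{1,\beta}_{\rm loc}(\Sigma)$ for some $\beta\in(0,\delta)$. By continuity, the equation
\begin{equation}\label{eq:section}
\Delta_y\widetilde U=-(\widetilde\gamma-\alpha)\widetilde U_x-f(\widetilde U)
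\end{equation}
holds in $\D'(\T)$ for each fixed $x$, and its right-hand side is H\"older continuous. So $\widetilde U$ is $C^2$ in $y$. It is thus a profile for $\eps=0$ and solves its equation pointwise. All this applies to $U$ too.

The continuous function $z:=-U_x\geq0$ solves $\cL_{0,\gamma}z+f'(U)z=0$ in $\D'(\Sigma)$, and $\int_\Sigma z=1$. By \eqref{eq:harnack}, $0<z\leq C$. Hence $0<U<1$, and $\nabla_yU$ is bounded by \eqref{eq:section} and \eqref{eq:torus}.

Lemma~\ref{lem:speed}, with $V=\widetilde U$, $Z=U$ and $\eps=m=0$, now gives $\widetilde\gamma=\gamma$. By Lemma~\ref{lem:sliding}, there is $h$ such that $U^h-\widetilde U$ is nonnegative and vanishes somewhere. This difference solves $\cL_{0,\gamma}z+az=0$ with $|a|\leq K$, so it vanishes identically.
\end{proof}

\section{Exclusion of plateaus and uniform tails}\label{sec4}

We return to a general shear $\alpha\in C^{1,\delta}(\T)$ and show that the width of $V_A$ stays bounded as $A\to+\infty$. In the next two lemmas, $A_n\to+\infty$ and $W_n$ is an arbitrary translate of $V_{A_n}$ in $x$.

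\begin{lemma}\label{lem:uniform}
Suppose that $W_n\to W$ in $\D'(\Sigma)$, where $W$ is continuous or independent of $x$. Then $W$ is continuous and $W_n\to W$ locally uniformly.
\end{lemma}

\begin{proof}
Let $h>0$, take $\rho\in C_c^\infty((-h,h))$ with $\rho\geq0$ and $\int_\R\rho=1$, and set $Z_n:=\rho*W_n$. The functions $Z_{n,x}=\rho'*W_n$ and
\begin{equation*}
\Delta_yZ_n=-A_n^{-2}\rho''*W_n-(\gamma_{A_n}-\alpha)\,\rho'*W_n-\rho*f(W_n)
\end{equation*}
are bounded uniformly in $n$. By \eqref{eq:torus}, the $Z_n$ are uniformly Lipschitz, so $Z_n\to\rho*W$ locally uniformly. If $W$ is independent of $x$, then $W=\rho*W$ is continuous. In both cases, monotonicity gives
\begin{equation*}
Z_n(x+h,y)\leq W_n(x,y)\leq Z_n(x-h,y),
\end{equation*}
and we conclude by letting $n\to+\infty$ and then $h\to0$.
\end{proof}

\begin{lemma}\label{lem:plateau}
Let $\alpha$ be nonconstant. If $W_n$ converges locally uniformly to a function $w=w(y)$, then $w\equiv0$ or $w\equiv1$.
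\end{lemma}

\begin{proof}
Passing to the limit in \eqref{eq:VA} gives $\Delta w+f(w)=0$ on $\T$, and so $w\in C^3(\T)$. Suppose that $w\not\equiv0$ and $w\not\equiv1$. Then $0<w<1$ by the strong maximum principle.

\medskip\noindent
{\it Step 1. Choice of a weight.}
The largest eigenvalue of $\Delta+f'(w)$ on $\T$ is positive. Indeed, if $w$ is constant, this eigenvalue is $f'(\theta)$. Otherwise some $\partial_{y_j}w$ is a sign-changing eigenfunction with eigenvalue $0$, which therefore is not the largest one. Thus the principal eigenfunction $\phi\in C^{2,\delta}(\T)$ satisfies
\begin{equation}\label{eq:phi}
\phi>0,\qquad\Delta\phi+f'(w)\phi>0\qquad\text{on }\T.
\end{equation}
Since $b\not\equiv0$, there is a smooth $\psi$ with $\int_{\T}b\phi\psi\neq0$. The inequalities \eqref{eq:phi} persist if we replace $\phi$ by $\phi+t\psi$ with $t$ small. After doing so and normalizing, we may assume that
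\begin{equation*}
\int_{\T}\phi^2=1,\qquad B:=\int_{\T}b\,\phi^2\neq0.
\end{equation*}
The reflection \eqref{eq:reflection} turns $w$ into $1-w$ and $b$ into $-b$, and leaves $f'(w)$ unchanged. So we may assume that $B<0$.

The function $v_n:=(W_n-w)/\phi$ solves $\cM_nv_n+g(y,v_n)=0$, where
\begin{equation*}
\cM_n:=\cL_{A_n}+2\frac{\nabla\phi}{\phi}\cdot\nabla_y,\qquad
g(y,s):=\frac{f(w+s\phi)-f(w)+s\Delta\phi}{\phi}.
\end{equation*}
We have $|g(y,s)|\leq C|s|$, and $\partial_sg(y,0)>0$ by \eqref{eq:phi}. Hence there is $\sigma>0$ such that
\begin{equation}\label{eq:sigma}
w+\sigma\phi<1\quad\text{on }\T,\qquad g\geq0\quad\text{on }\T\times[0,\sigma].
\end{equation}

\medskip\noindent
{\it Step 2. The barrier.}
Let $\chi\in C^2(\T)$ solve the cell problem $\operatorname{div}(\phi^2\nabla\chi)=(B-b)\phi^2$, whose right-hand side has zero mean. For $E(x,y):=e^{\lambda(x+\chi(y))}$, we compute
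\begin{equation*}
\cM_nE=\lambda\Bigl[B+\gamma_{A_n}-\gamma^*+\lambda\bigl(A_n^{-2}+|\nabla\chi|^2\bigr)\Bigr]E.
\end{equation*}
Since $B<0$, we can fix small $\lambda,\nu>0$ such that $\cM_nE\leq-\nu E$ for all large $n$.

\medskip\noindent
{\it Step 3. The maximum principle.}
Consider $Q_n:=(\sigma-v_n)/E$ on $(-\infty,0]\times\T$. It is negative near $x=-\infty$, because $v_n(-\infty,\cdot)=(1-w)/\phi>\sigma$. Since $v_n\to0$ locally uniformly, we also have $Q_n(-1,\cdot)>Q_n(0,\cdot)>0$ for large $n$. Thus $Q_n$ attains a positive maximum $t_n$ at a point $(x_n,y_n)$ with $x_n<0$. The value $s_n:=v_n(x_n,y_n)$ satisfies
\begin{equation*}
v_n(0,y_n)\leq s_n<\sigma,
\end{equation*}
where the first inequality holds because $W_n$ decreases in $x$. At $(x_n,y_n)$ the function $\sigma-v_n-t_nE$ has a local maximum equal to zero, so that
\begin{equation*}
0\geq\cM_n(\sigma-v_n-t_nE)(x_n,y_n)\geq g(y_n,s_n)+\nu(\sigma-s_n).
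\end{equation*}
If $s_n\geq0$, the right-hand side is positive by \eqref{eq:sigma}. If $s_n<0$, it is at least $\nu\sigma-C|v_n(0,y_n)|$, which is positive for large $n$. Either way we have a contradiction.
\end{proof}

\begin{proposition}\label{prop:tails}
There are $A_0\geq1$ and $R,C,\lambda_0>0$ such that, for all $A\geq A_0$,
\begin{equation}\label{eq:tails}
\bigl|V_A-\mathbf 1_{\{x<0\}}\bigr|\leq Ce^{-\lambda_0|x|}\quad\text{in }\Sigma.
\end{equation}
Moreover, $V_A\leq e^{-\lambda(x-R)}$ for $x\geq R$ whenever $A\geq A_0$ and $\lambda>0$ satisfy
\begin{equation}\label{eq:lambda}
A^{-2}\lambda^2-\lambda(\gamma_A-\alpha)\leq\kappa\quad\text{on }\T.
\end{equation}
\end{proposition}

\begin{proof}
Define $x_A^-<x_A^+$ by $\min_yV_A(x_A^-,y)=1-\eta$ and $\max_yV_A(x_A^+,y)=\eta$. We claim that $x_A^+-x_A^-$ stays bounded as $A\to+\infty$. If $\alpha$ is constant, then $u_A$ is a translate of $u_0$ by uniqueness, and $x_A^+-x_A^-=O(1/A)$.

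Let $\alpha$ be nonconstant, and suppose that $x_{A_n}^+-x_{A_n}^-\geq2n^2$ for some $A_n\to+\infty$. The interval $(x_{A_n}^-,x_{A_n}^+)$ contains $n$ disjoint intervals of length $2n$. By \eqref{eq:mass}, one of them has a center $\xi_n$ such that $W_n:=V_{A_n}(\cdot+\xi_n,\cdot)$ satisfies
\begin{equation*}
\int_{(-n,n)\times\T}|W_{n,x}|\leq\frac1n,\qquad
\max_yW_n(0,y)\geq\eta,\qquad\min_yW_n(0,y)\leq1-\eta.
\end{equation*}
A subsequence converges weakly-$*$ in $L^\infty(\Sigma)$ to a function $w$, which is independent of $x$. The convergence is locally uniform by Lemma~\ref{lem:uniform}, so $\max w\geq\eta$ and $\min w\leq1-\eta$. This contradicts Lemma~\ref{lem:plateau} and proves the claim.

The normalization $\cN(V_A)=1/2$ forces $x_A^+>0$ and $x_A^-<1$. Hence there are $A_0\geq1$ and $R>0$ such that $|x_A^\pm|\leq R$ for $A\geq A_0$. For such $A$ and for $x\geq R$, we have $V_A\leq\eta$, and \eqref{eq:stable} and \eqref{eq:lambda} give
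\begin{equation*}
(\cL_A-\kappa)V_A\geq0\geq(\cL_A-\kappa)e^{-\lambda(x-R)}.
\end{equation*}
Both functions vanish at $+\infty$ and they are ordered at $x=R$, so $V_A\leq e^{-\lambda(x-R)}$ by the maximum principle. Since $\gamma_A$ is bounded for $A\geq1$, some $\lambda_0>0$ satisfies \eqref{eq:lambda} for all $A\geq A_0$. This proves \eqref{eq:tails} for $x\geq0$. The case $x<0$ follows by the reflection \eqref{eq:reflection}.
\end{proof}

\section{Energy estimates and proof of Theorem~\ref{thm:main}}\label{sec5}

With the tails under control, we can integrate by parts over the whole cylinder. We do this at finite amplitude and then pass to the limit.

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
For all $A,A'\geq A_0$,
\begin{gather}
\gamma_A-\bar\alpha=\int_\Sigma f(V_A),\qquad
\|\nabla_yV_A\|_2^2+A^{-2}\|P_A\|_2^2=\int_\Sigma f(V_A)\bigl(V_A-\tfrac12\bigr),\label{eq:idA}\\
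\int_\Sigma P_AP_{A'}\leq\sqrt K\min\{A,A'\},\label{eq:PP}\\
\|\nabla_yV_A-\nabla_yV_{A'}\|_2^2\leq K\|V_A-V_{A'}\|_2^2+4\sqrt K\,(A^{-1}+A'^{-1}).\label{eq:gradcauchy}
\end{gather}
\end{lemma}

\begin{proof}
For fixed $A$, the functions $V_A$, $1-V_A$ and $P_A$ solve linear elliptic equations with bounded coefficients. By \eqref{eq:tails} and interior estimates, $\nabla V_A$ and $\nabla P_A$ decay exponentially as $|x|\to+\infty$. This justifies the integrations below. Testing \eqref{eq:VA} with $1$ and with $V_A-\frac12$ gives \eqref{eq:idA}, since $\int_\R V_{A,x}(V_A-\frac12)\,dx=0$ for each $y$.

For \eqref{eq:PP} we argue as in Nash's $L^1$--$L^2$ estimate \cite{Nash}. Testing $\cL_AP_A+f'(V_A)P_A=0$ with $P_A$ yields $\|P_{A,x}\|_2\leq\sqrt KA\|P_A\|_2$. Set $S_A:=\int_{\T}\sup_xP_A(x,y)\,dy$. By \eqref{eq:mass}, we have $\int_\Sigma P_AP_{A'}\leq S_A$, and in particular $\|P_A\|_2^2\leq S_A$. Since $\sup_xP_A^2\leq\int_\R|P_AP_{A,x}|\,dx$, the Cauchy--Schwarz inequality gives
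\begin{equation*}
S_A^2\leq\|P_A\|_2\|P_{A,x}\|_2\leq\sqrt KA\|P_A\|_2^2\leq\sqrt KA\,S_A.
\end{equation*}
Thus $S_A\leq\sqrt KA$, and \eqref{eq:PP} follows by symmetry in $A$ and $A'$.

Finally, subtract the equations for $V_A$ and $V_{A'}$ and test with $D:=V_A-V_{A'}$. The term $(\gamma_A-\alpha)D_xD$ integrates to zero, and there remains
\begin{multline*}
\|\nabla_yD\|_2^2+\int_\Sigma\bigl(A^{-2}P_A-A'^{-2}P_{A'}\bigr)(P_A-P_{A'})\\
=\int_\Sigma\bigl(f(V_A)-f(V_{A'})\bigr)D-(\gamma_A-\gamma_{A'})\int_\Sigma P_{A'}D.
\end{multline*}
We drop the two squares in the integral on the left, and use $|D|\leq1$ and \eqref{eq:mass} on the right. This gives
\begin{equation*}
\|\nabla_yD\|_2^2\leq K\|D\|_2^2+|\gamma_A-\gamma_{A'}|+(A^{-2}+A'^{-2})\int_\Sigma P_AP_{A'},
\end{equation*}
and \eqref{eq:gradcauchy} follows from \eqref{eq:cauchy} and \eqref{eq:PP}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

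{\it Step 1. Convergence of the profiles.}
The limit $\gamma^*$ exists by Proposition~\ref{prop:speed}. Taking $A'=A$ in \eqref{eq:PP} gives $A^{-2}\|V_{A,x}\|_2^2\leq\sqrt K/A$, which proves \eqref{eq:long}.

Let $A_n\to+\infty$. By \eqref{eq:tails}, $|f(V_{A_n})|\leq KCe^{-\lambda_0|x|}$, so \eqref{eq:idA} bounds $\nabla_yV_{A_n}$ in $L^2(\Sigma)$. Together with \eqref{eq:mass}, this bounds $V_{A_n}$ in $W^{1,1}_{\rm loc}(\Sigma)$. By Rellich's theorem, a subsequence converges a.e. Let $U$ be the pointwise upper limit of this subsequence. Then $U$ takes values in $[0,1]$, is nonincreasing in $x$, and satisfies the bound \eqref{eq:tails} everywhere. Passing to the limit in \eqref{eq:VA}, we see that $U$ is a full degenerate front with speed $\gamma^*$ and $\cN(U)=1/2$.

By \eqref{eq:tails} and dominated convergence, $\|V_{A_n}-U\|_p\to0$ for $1\leq p<+\infty$, and $f(V_{A_n})\to f(U)$ in $L^1(\Sigma)$. By \eqref{eq:gradcauchy}, $\nabla_yV_{A_n}$ is then a Cauchy sequence in $L^2(\Sigma)$, and its limit must be $\nabla_yU$. This proves \eqref{eq:conv}. Letting $n\to+\infty$ in \eqref{eq:idA} and using \eqref{eq:long}, we obtain \eqref{eq:identities}.

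\medskip\noindent
{\it Step 2. Bounds on the speed.}
All the stated bounds follow if we show that $b=\gamma^*-\alpha$ is neither positive a.e.\ nor negative a.e. By the reflection \eqref{eq:reflection}, it is enough to exclude the first case.

Suppose that $b>0$ a.e., and let $U$ be a front from Step~1. Since $b\geq0$, every fixed $\lambda>0$ satisfies \eqref{eq:lambda} for large $A$. Hence $U\leq e^{-\lambda(x-R)}$ for $x\geq R$ and all $\lambda>0$, that is, $U=0$ for $x>R$. For $k>0$ we can therefore define
\begin{equation*}
g_k(y):=\int_\R e^{kx}U(x,y)\,dx.
\end{equation*}
This function is nonnegative and not identically zero, and it belongs to $H^1(\T)$ because $\nabla_yU\in L^2(\Sigma)$. Testing the equation for $U$ with $e^{kx}$ times a smooth function of $y$, we find
\begin{equation*}
-\Delta g_k+kb\,g_k=\int_\R e^{kx}f(U)\,dx\leq Kg_k\quad\text{in }\D'(\T).
\end{equation*}
Thus $G_k:=g_k/\|g_k\|_{L^2(\T)}$ satisfies
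\begin{equation*}
\int_{\T}|\nabla G_k|^2+k\int_{\T}b\,G_k^2\leq K.
\end{equation*}
Along a sequence $k\to+\infty$, the functions $G_k$ converge in $L^2(\T)$ to some $G$ with $\int_{\T}G^2=1$ and $\int_{\T}b\,G^2=0$. This contradicts $b>0$ a.e., and part (i) is proved.

\medskip\noindent
{\it Step 3. Shears satisfying \eqref{eq:H}.}
The gradient of a smooth function vanishes a.e.\ on each of its level sets. By induction, all derivatives of $\alpha$ of positive order vanish a.e.\ on each level set of $\alpha$. Under \eqref{eq:H}, these sets therefore have measure zero, and Step~2 gives $\min\alpha<\gamma^*<\max\alpha$.

Proposition~\ref{prop:unique} now applies to any front $U$ from Step~1, and yields the stated regularity and uniqueness. Since $U_x<0$, no other translate of $U$ has $\cN=1/2$. So all the subsequences in Step~1 have the same limit, and \eqref{eq:conv2} holds for $p<+\infty$. As $U$ is continuous, Lemma~\ref{lem:uniform} shows that $V_A\to U$ locally uniformly, and by \eqref{eq:tails} the convergence is uniform in $\Sigma$. This is the case $p=+\infty$, and the proof is complete.\qed

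\end{document}
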